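\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\D}{\mathrm D}
\newcommand{\di}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}

\title{A short proof of global regularity for the physically nonlinear
relaxed micromorphic model on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

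\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Knees, Owczarek and Neff that
minimizers $(u,P)$ of the physically nonlinear relaxed micromorphic energy on a
bounded Lipschitz domain satisfy $u\in B^{3/2}_{2,\infty}(\Omega)$ and
$P,\Curl P\in B^{1/2}_{2,\infty}(\Omega)$. One chain rule identity for smooth fields
controls both the energy and the loads, and one global family of inner variations
yields the finite differences in all directions. No Helmholtz decomposition,
embedding theorem or extension theorem is needed.

We also correct the accompanying estimate. It holds as originally stated for the
linear model and for the model with a $q$-th power of $\Curl P$. For general energy
densities it requires an additive constant, as an explicit example shows.
\end{abstract}

\section{Introduction}

The relaxed micromorphic model \cite{NGMPR} describes a solid with microstructure by a
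displacement $u:\Omega\subset\R^3\to\R^3$ and a microdistortion
$P:\Omega\to\R^{3\times3}$. Given a force $f$ and a moment $M$, its equilibrium
equations are
\begin{equation}\label{linear}
\begin{aligned}
0&=\Div\big(\mathbb C_{\rm e}\sym(\D u-P)\big)+f,\\
0&=-\Curl(\mathbb L_{\rm c}\Curl P)+\mathbb C_{\rm e}\sym(\D u-P)
   -\mathbb C_{\rm micro}\sym P+M .
\end{aligned}
\end{equation}
The energy controls $\Curl P$ but not $\D P$, so any differentiability of $P$ has to
come from the equations. Knees, Owczarek and Neff established interior regularity in
\cite{KONloc}, regularity up to a smooth boundary in \cite{KONsmooth}, and fractional
regularity up to a Lipschitz boundary in \cite{KON}. The last result is the subject of
this article.

\subsection{The nonlinear problem and the method of proof}

The setting of \cite{KON} is the variational problem
\begin{equation}\label{variational}
\int_\Omega W(x,\D u,P,\Curl P)-\langle f,u\rangle-\langle M,P\rangle\di x
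\quad\longrightarrow\quad\min
\end{equation}
on $H_0^1(\Omega;\R^3)\times H_0(\Curl;\Omega)$, with $f\in L^2(\Omega;\R^3)$ and
$M\in H(\Div;\Omega)$. The stored energy functional is uniformly convex, but
$W(x,\cdot)$ itself need not be convex.

As in \cite{KON}, we compare the energy of the minimizer with that of a deformed copy.
Energy comparisons of this kind on Lipschitz domains go back to Savar\'e \cite{Savare}.
For inner variations in related problems see \cite{KS,NK}. We take from
\cite{KONloc,KON} the use of the transformation $P\mapsto(P\circ T)\,\D T$ and the
estimate of the stored energy by a change of variables. The simplification has three
sources.

First, the difficult term is the work of the moment $M$, since no gradient of $P$ or of
$M$ is available. In \cite{KON} it is estimated by combining an extension theorem for
$H(\Div)$, the Helmholtz decomposition, the embedding of $H_0(\Curl)\cap H(\Div)$ into
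$H^1$ on a ball, and a second, adjoint Piola transformation. We use none of these.
We treat the deformation parameter as a fourth coordinate. The identity that transforms
the $\Curl$ then also gives the required estimate, after one integration by parts.
This part of the identity is Cartan's classical homotopy formula, see for instance
\cite[Section 3.2]{CM}.

Second, we deform only smooth, compactly supported fields and pass to the limit in the
final inequality. No mapping properties of transformations in $H(\Curl)$ or $H(\Div)$
have to be proved.

Third, we use the global maps $x\mapsto x+\tau\xi(x)+h$, where $\xi$ points out of
$\Omega$. Comparing two of them gives the shift by an arbitrary small vector $h$ on all
of $\R^3$, so the estimates need no localization and no separate interior argument.
Such fields $\xi$ are known from \cite{HMT}, and Ern and Guermond \cite{EG} use these
maps to construct mollifiers. We include a direct construction.

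One point in the statement of \cite[Theorem 4.1]{KON} needs correction. There the Besov
norms are claimed to be at most $CN$, where
$N=\norm f_{L^2(\Omega)}+\norm M_{H(\Div;\Omega)}$, whereas the proof given there leads
to $C(1+N)$. Under the assumptions of \cite{KON} we prove the full regularity assertion
and the bound $C(1+N)$, and we show that the bound $CN$ is false in general. The same
proof gives $CN$ under a further condition, which both model energies of \cite{KON}
satisfy.

Section \ref{s:background} fixes the notation, and Section \ref{s:assumptions} contains
the assumptions on $W$ with examples. In Section \ref{s:regularity} we state and prove
the theorem and then give the counterexample.

\section{Notation and function spaces}\label{s:background}

We write $|\cdot|$ for the Euclidean norm of vectors, $\norm\cdot$ for the Frobenius
norm of matrices and of triples of matrices, and $\langle\cdot,\cdot\rangle$ for the
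corresponding scalar products. The $L^2$-norm is $\norm\cdot_2$. The operators $\Curl$
and $\Div$ act row by row.

Throughout, $\Omega\subset\R^3$ is a bounded domain with Lipschitz boundary. Thus every
$a\in\partial\Omega$ has a radius $r>0$ such that, in suitable Cartesian coordinates
$y=(y',y_3)$,
\begin{equation}\label{graph}
\Omega\cap B_{3r}(a)=\{y\in B_{3r}(a)\mid y_3<g(y')\}
\end{equation}
with a Lipschitz function $g:\R^2\to\R$.

The spaces $H(\Curl;\Omega)$ and $H(\Div;\Omega)$ consist of the tensor fields in
$L^2(\Omega)$ whose $\Curl$, respectively $\Div$, is in $L^2(\Omega)$. They carry the
graph norms. The spaces $H_0^1(\Omega;\R^3)$ and $H_0(\Curl;\Omega)$ are the closures
of the smooth, compactly supported fields. Hence
\[
\mathcal D:=C_0^\infty(\Omega;\R^3)\times C_0^\infty(\Omega;\R^{3\times3})
\quad\text{is dense in}\quad
V:=H_0^1(\Omega;\R^3)\times H_0(\Curl;\Omega).
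\]
For $w=(v,Q)\in V$ we put
\[
\bQ[w]:=(\D v,Q,\Curl Q),\qquad \norm w_V^2:=\norm v_2^2+\norm{\bQ[w]}_2^2 .
\]
We always extend $w$ and $\bQ[w]$ by zero to $\R^3$.

Let $\Omega_\delta=\{x\in\Omega\mid\dist(x,\partial\Omega)>\delta\}$. As in \cite{KON},
for $m\in\{0,1\}$ the Nikol'skii--Besov space $B^{m+1/2}_{2,\infty}(\Omega)$ is normed
by
\begin{equation}\label{besov}
\norm v^2_{B^{m+1/2}_{2,\infty}(\Omega)}
=\norm v_2^2+\sum_{|\alpha|=m}\ \sup_{\substack{\delta>0\\0<|h|<\delta}}
\frac1{|h|}\int_{\Omega_\delta}|\partial^\alpha v(x+h)-\partial^\alpha v(x)|^2\di x .
\end{equation}
It embeds into $H^{m+1/2-\epsilon}(\Omega)$ for every $\epsilon>0$, see
\cite{Nikolskii,Triebel}.

We shall use the following form of the substitution rule. Let $X:\R^3\to\R^3$ be smooth
with $\norm{\D X}\le t\le\frac16$. By the contraction principle and the inverse function
theorem, $T=\mathrm{id}+X$ is a diffeomorphism of $\R^3$, and
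$(1-t)^3\le\det\D T\le(1+t)^3$. Therefore, for measurable $G\ge0$,
\begin{equation}\label{substitution}
(1+t)^{-3}\int_{\R^3}G\di x\le\int_{\R^3}G\circ T\di x\le(1-t)^{-3}\int_{\R^3}G\di x .
\end{equation}

\section{Assumptions on the energy density}\label{s:assumptions}

Let $W:\overline\Omega\times(\R^{3\times3})^3\to[0,\infty)$, and write
$\bQ=(\bQ_1,\bQ_2,\bQ_3)$ for its second argument. The hypotheses of \cite{KON} are the
following, with constants $L,c_1,c_2\ge0$ and $\kappa>0$.
\begin{itemize}
\item[(W1)] For all $x,y\in\overline\Omega$ and all $\bQ$ we have $W(x,0)=0$ and
\[
|W(x,\bQ)-W(y,\bQ)|\le L|x-y|(1+\norm\bQ^2),\qquad W(x,\bQ)\le c_1(1+\norm\bQ^2).
\]
\item[(W2)] Each $W(x,\cdot)$ is of class $C^1$, and
$\norm{\D W(x,\bQ)}\le c_2(1+\norm\bQ)$.
\item[(W3)] The functional $\cW(w):=\int_\Omega W(x,\bQ[w])\di x$ satisfies
\[
\cW(w)-\cW(z)\ge\langle\D\cW(z),w-z\rangle+\kappa\norm{w-z}_V^2
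\qquad\text{for all }w,z\in V.
\]
\end{itemize}
By (W2), $\cW$ is continuous and G\^ateaux differentiable on $V$.

Suppose that $x,y\in\overline\Omega$, $0<t\le1$ and
\begin{equation}\label{close}
|x-y|\le t,\qquad\norm{\bQ_i'-\bQ_i}\le t\norm{\bQ_i}\quad(i=1,2,3).
\end{equation}
Then (W1), (W2) and the mean value theorem give
\begin{equation}\label{structure}
W(x,\bQ')\le W(y,\bQ)+\Lambda t\big(\mu^2+\norm\bQ^2+W(y,\bQ)\big)
\end{equation}
with $\mu=1$ and $\Lambda=L+3c_2$. The next condition is optional and matters only for
small loads.
\begin{itemize}
\item[(W4)] For some $\Lambda\ge0$, \eqref{close} implies \eqref{structure} with $\mu=0$.
\end{itemize}
From now on $\mu=0$ if (W4) holds, and $\mu=1$ otherwise.

\begin{remark}[The linear model and a nonlinear example]\label{r:examples}
Let $\alpha\ge0$, $1<q<2$ and
\begin{align*}
W(x,F,P,C)={}&\tfrac12\langle\mathbb C_{\rm e}(x)\sym(F-P),\sym(F-P)\rangle
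+\tfrac12\langle\mathbb C_{\rm micro}(x)\sym P,\sym P\rangle\\
&+\tfrac12\langle\mathbb L_{\rm c}(x)C,C\rangle+\alpha\norm C^q .
\end{align*}
The three tensors are Lipschitz on $\overline\Omega$, symmetric and uniformly positive
definite, the first two on symmetric matrices. This includes both examples of
\cite[Section 3]{KON}, where (W1)--(W3) are obtained with the help of the incompatible
Korn inequality. Condition (W4) holds as well. Indeed, under \eqref{close} the quadratic
part changes by at most a constant times $t\norm\bQ^2$, and
\[
\alpha\norm{\bQ_3'}^q\le(1+t)^2\alpha\norm{\bQ_3}^q\le\alpha\norm{\bQ_3}^q+3t\,W(y,\bQ).
\]
\end{remark}

For $f\in L^2(\Omega;\R^3)$, $M\in H(\Div;\Omega)$ and $w=(v,Q)\in V$ set
\[
\ell(w):=\int_\Omega\langle f,v\rangle+\langle M,Q\rangle\di x,\qquad
\cE:=\cW-\ell,\qquad N:=\norm f_2+\norm M_{H(\Div;\Omega)}.
\]
A minimizer $z$ of $\cE$ satisfies $\D\cW(z)=\ell$, so (W3) becomes
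\begin{equation}\label{growth}
\kappa\norm{w-z}_V^2\le\cE(w)-\cE(z)\qquad\text{for all }w\in V.
\end{equation}
The choice $w=0$ gives $\kappa\norm z_V^2+\cW(z)\le\ell(z)\le N\norm z_V$. Hence
\begin{equation}\label{apriori}
\norm z_V\le N/\kappa,\qquad\cW(z)\le N^2/\kappa .
\end{equation}

\section{Regularity up to a Lipschitz boundary}\label{s:regularity}

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^3$ be a bounded domain with Lipschitz boundary and let $W$ satisfy
{\rm(W1)--(W3)}. Let $f\in L^2(\Omega;\R^3)$ and $M\in H(\Div;\Omega)$. Then every
minimizer $z=(u,P)\in V$ of $\cE$ satisfies
\[
u\in B^{3/2}_{2,\infty}(\Omega),\qquad P\in B^{1/2}_{2,\infty}(\Omega),\qquad
\Curl P\in B^{1/2}_{2,\infty}(\Omega),
\]
and, with $C$ depending only on $\Omega$ and $W$,
\begin{equation}\label{estimate}
\norm u_{B^{3/2}_{2,\infty}(\Omega)}+\norm P_{B^{1/2}_{2,\infty}(\Omega)}
+\norm{\Curl P}_{B^{1/2}_{2,\infty}(\Omega)}
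\le C\big(\mu+\norm f_2+\norm M_{H(\Div;\Omega)}\big).
\end{equation}
Here $\mu=1$ in general, and $\mu=0$ if {\rm(W4)} holds.
\end{theorem}

The proof occupies Sections \ref{s:inner} and \ref{s:proof}. In these two sections
$\bQ:=\bQ[z]$, and $c$ denotes constants that depend only on $\Omega$, $\kappa$ and
$\Lambda$.

\subsection{Inner variations}\label{s:inner}

The first lemma is the only place where the regularity of $\partial\Omega$ is used,
cf.\ \cite[Section 2.2]{EG}.

\begin{lemma}\label{l:field}
There are $\xi\in C_0^\infty(\R^3;\R^3)$ and $\tau_0>0$ such that
\[
x+\tau\xi(x)+h\notin\Omega\qquad\text{whenever }x\notin\Omega\text{ and }
|h|\le\tau\le\tau_0 .
\]
\end{lemma}

\begin{proof}
Cover $\partial\Omega$ by balls $B_{r_j}(a_j)$, $j=1,\dots,m$, for which \eqref{graph}
holds. Let $\lambda$ be a common Lipschitz constant of the graphs, and let $\xi_j$ be the
vector with coordinates $(0,0,1+\lambda)$ in the $j$-th system. Take
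$\tau_0\le\min_jr_j/(2+\lambda)$. Then
\begin{equation}\label{step}
y+\sigma\xi_j+k\notin\Omega\qquad\text{if }y\in B_{2r_j}(a_j)\setminus\Omega
\text{ and }|k|\le\sigma\le\tau_0 ,
\end{equation}
because this point lies in $B_{3r_j}(a_j)$ and
$y_3+(1+\lambda)\sigma+k_3\ge g(y')+\lambda\sigma\ge g(y'+k')$.

Choose $\varphi_j\in C_0^\infty(B_{r_j}(a_j);[0,1])$ with $\sum_j\varphi_j=1$ on an open
set $U\supset\partial\Omega$, and put $\xi:=\sum_j\varphi_j\xi_j$. From
$x\in U\setminus\Omega$ we reach $x+\tau\xi(x)+h$ by the successive steps
$\varphi_j(x)(\tau\xi_j+h)$, $j=1,\dots,m$. Their total length is at most
$(2+\lambda)\tau\le\min_jr_j$. So the $j$-th step is either zero or starts in
$B_{2r_j}(a_j)$, and by \eqref{step} no step ends in $\Omega$. Finally,
$\R^3\setminus(U\cup\Omega)$ has positive distance from $\Omega$. For its points the
claim holds after decreasing $\tau_0$.
\end{proof}

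\begin{lemma}\label{l:variation}
Let $0<t\le\frac16$ and let $X\in C^\infty(\R^3;\R^3)$ satisfy $|X|\le t$ and
$\norm{\D X}\le t$. Assume that $T_s:=\mathrm{id}+sX$ maps $\R^3\setminus\Omega$ into
itself for all $s\in[0,1]$. Then
\[
\norm{\bQ\circ T_1-\bQ}_{L^2(\R^3)}^2\le c\,t\,(\mu^2+N^2).
\]
\end{lemma}

\begin{proof}
For $w=(v,Q)\in\mathcal D$ define
\[
w_s=(v_s,Q_s):=\big(v\circ T_s,\ (Q\circ T_s)\,\D T_s\big),\qquad q_s:=(Q\circ T_s)X .
\]
Since $T_s$ is a diffeomorphism with $T_s^{-1}(\Omega)\subset\Omega$, these fields are
smooth and have compact support in $\Omega$. In particular $w_s\in\mathcal D$.

\emph{The identity.} Regard $T=T_s(x)$ as a function of four variables and put
$\partial_0:=\partial_s$, so that $\partial_0T=X$. Let $p$ be a row of $Q$. For
$i,j\in\{0,1,2,3\}$ the chain rule gives
\begin{equation}\label{identity}
\partial_i\langle p\circ T,\partial_jT\rangle-\partial_j\langle p\circ T,\partial_iT\rangle
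=\big\langle(\curl p)\circ T,\ \partial_iT\times\partial_jT\big\rangle ,
\end{equation}
because the second derivatives of $T$ cancel and
$\langle\D p\,a,b\rangle-\langle\D p\,b,a\rangle=\langle\curl p,a\times b\rangle$ for
$a,b\in\R^3$. The function $\langle p\circ T,\partial_jT\rangle$ is an entry of $Q_s$ if
$j\ge1$, and of $q_s$ if $j=0$. Thus the cases $i,j\ge1$ and $i=0$ of \eqref{identity}
read
\begin{equation}\label{two}
\Curl Q_s=\big((\Curl Q)\circ T_s\big)\Cof\D T_s,\qquad
\partial_sQ_s=\D q_s+\big((\Curl Q)\circ T_s\big)B_s .
\end{equation}
Here $\Cof\D T_s$ has the columns $\partial_2T\times\partial_3T$,
$\partial_3T\times\partial_1T$, $\partial_1T\times\partial_2T$, and $B_s$ has the columns
$X\times\partial_jT$, $j=1,2,3$. In particular $\norm{\Cof\D T_s-I}\le6t$ and
$\norm{B_s}\le2t$.

\emph{The loads.} Integrate $\partial_sv_s=(\D v\circ T_s)X$ and the second formula of
\eqref{two} over $s$, and integrate by parts in the term $\langle M,\D q_s\rangle$:
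\[
\ell(w_1)-\ell(w)=\int_0^1\!\!\int_\Omega
\big\langle f,(\D v\circ T_s)X\big\rangle-\big\langle\Div M,(Q\circ T_s)X\big\rangle
+\big\langle M,((\Curl Q)\circ T_s)B_s\big\rangle\di x\di s .
\]
The Cauchy--Schwarz inequality and \eqref{substitution} give
\begin{equation}\label{loads}
|\ell(w_1)-\ell(w)|\le c\,t\,N\norm{\bQ[w]}_2 .
\end{equation}

\emph{The stored energy.} By $\D v_1=(\D v\circ T_1)\D T_1$, the definition of $Q_1$ and
the first formula of \eqref{two}, we have pointwise
\begin{equation}\label{pointwise}
\norm{\bQ_i[w_1]-\bQ_i[w]\circ T_1}\le6t\,\norm{\bQ_i[w]\circ T_1}\qquad(i=1,2,3).
\end{equation}
Let $G:=W(\cdot,\bQ[w])+6\Lambda t\big(\mu^2+\norm{\bQ[w]}^2+W(\cdot,\bQ[w])\big)$ in
$\Omega$ and $G:=0$ elsewhere. Then $W(x,\bQ[w_1](x))\le G(T_1(x))$ for all $x\in\Omega$.
This is \eqref{structure} with $6t$ in place of $t$ if $T_1(x)\in\Omega$, and otherwise
both sides vanish. Now \eqref{substitution} yields
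$\cW(w_1)\le(1+ct)\int_\Omega G\di x$. Together with \eqref{loads},
\begin{equation}\label{energy}
\cE(w_1)\le\cE(w)+c\,t\,R(w),\qquad R(w):=\mu^2+N^2+\norm w_V^2+\cW(w).
\end{equation}

\emph{Conclusion.} By \eqref{pointwise} and \eqref{substitution}, then \eqref{growth}
for $w_1$, and then \eqref{energy},
\[
\norm{\bQ[w]\circ T_1-\bQ}_2^2
\le2\norm{\bQ[w_1]-\bQ}_2^2+c\,t^2\norm{\bQ[w]}_2^2
\le\frac2\kappa\big(\cE(w)-\cE(z)\big)+c\,t\,R(w).
\]
Let $w\in\mathcal D$ tend to $z$ in $V$. Then $\bQ[w]\circ T_1\to\bQ\circ T_1$ in
$L^2(\R^3)$ by \eqref{substitution}, while $\cE(w)\to\cE(z)$ and $R(w)\to R(z)$.
By \eqref{apriori}, $R(z)\le c(\mu^2+N^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:proof}

Take $\xi$ and $\tau_0$ from Lemma \ref{l:field}, put
$K:=1+\sup|\xi|+\sup\norm{\D\xi}$, and decrease $\tau_0$ so that $K\tau_0\le\frac16$.
Let $h\in\R^3$ with $0<\tau:=|h|\le\tau_0$. Lemma \ref{l:field}, applied with $s\tau$
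in place of $\tau$, shows that both $X=\tau\xi+h$ and $X=\tau\xi$ satisfy the hypotheses
of Lemma \ref{l:variation} with $t=K\tau$. Write $T:=\mathrm{id}+\tau\xi$. By
\eqref{substitution} and the triangle inequality, with all norms taken over $\R^3$,
\begin{align*}
\norm{\bQ(\cdot+h)-\bQ}_2&\le c\,\norm{\bQ\circ(T+h)-\bQ\circ T}_2\\
&\le c\,\norm{\bQ\circ(T+h)-\bQ}_2+c\,\norm{\bQ\circ T-\bQ}_2
\le c\,|h|^{1/2}(\mu+N).
\end{align*}
For $|h|>\tau_0$ the same bound follows from
$\norm{\bQ(\cdot+h)-\bQ}_2\le2\norm\bQ_2$ and \eqref{apriori}. Since
$\bQ=(\D u,P,\Curl P)$ in $\Omega$, this bounds all the suprema in \eqref{besov}, and
\eqref{apriori} bounds the $L^2$-norms. \qed

\begin{remark}[The model problems]
For the energies of Remark \ref{r:examples}, estimate \eqref{estimate} holds with
$\mu=0$, that is, exactly as stated in \cite{KON}. The case $\alpha=0$ covers every weak
solution $(u,P)\in V$ of \eqref{linear}, since by convexity weak solutions are
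minimizers. For general $W$ we obtain the same form of the estimate for all loads with
$N\ge N_0>0$, with $C$ depending also on $N_0$. In every case
$u\in H^{3/2-\epsilon}(\Omega)$ and $P,\Curl P\in H^{1/2-\epsilon}(\Omega)$ for all
$\epsilon>0$.
\end{remark}

\subsection{The additive constant cannot be omitted}

This section is independent of the proof above. It shows that under (W1)--(W3) alone the
left-hand side of \eqref{estimate} need not even tend to zero with the loads. The reason
is that (W1) lets the stiffness at strains of size $\varepsilon$ oscillate on the length
scale $\varepsilon^2$.

\begin{proposition}
Let $\Omega=B_8(0)$. There are a density $W$ satisfying {\rm(W1)--(W3)} and moments $M_k$
with $\norm{M_k}_{H(\Div;\Omega)}\to0$ such that the minimizers $(u_k,P_k)$ for the
loads $f=0$, $M=M_k$ satisfy
$\liminf_{k\to\infty}\norm{P_k}_{B^{1/2}_{2,\infty}(\Omega)}>0$.
\end{proposition}

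\begin{proof}
\emph{The density.} For $k\ge1$ let $\varepsilon_k=4^{-k}$. Put
$a_k(r)=\sin(r/\varepsilon_k^2)$ for $\pi\le r\le2\pi$ and $a_k(r)=0$ otherwise. Since
$\varepsilon_k^{-2}$ is an integer, $\varepsilon_k^2a_k$ is Lipschitz with constant $1$.
Choose a smooth function $b$ on $\R^{3\times3}$ with support in
$\{\frac12<\norm P<2\}$ and with $b(P)=\norm P$ for $\frac23\le\norm P\le\frac32$.
Fix $0<\eta\le\frac14$ such that $\eta\,\D b$ is Lipschitz with constant $\frac12$, and
set
\[
W(x,F,P,C):=\tfrac12\big(\norm F^2+\norm P^2+\norm C^2\big)+\gamma(x,P),\qquad
\gamma(x,P):=\eta\sum_{k\ge1}\varepsilon_k^2\,a_k(|x|)\,b(P/\varepsilon_k).
\]
The terms of the series have disjoint supports in $P$, and the series converges uniformly
together with its $P$-gradient. Hence $\gamma(\cdot,P)$ is Lipschitz with constant
$\eta\sup|b|$, the gradient $\D_P\gamma(x,\cdot)$ is Lipschitz with constant $\frac12$,
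and both $\gamma$ and $\D_P\gamma$ vanish at $P=0$. It follows that
$\frac14\norm\bQ^2\le W(x,\bQ)\le\frac34\norm\bQ^2$, that
$\norm{\D W(x,\bQ)}\le\frac32\norm\bQ$, and that $W(x,\bQ)-\frac14\norm\bQ^2$ is convex
in $\bQ$. With Poincar\'e's inequality this gives (W1)--(W3).

\emph{The minimizers.} Choose $\psi\in C_0^\infty((2,7))$ with $\psi=1$ on $[\pi,2\pi]$.
Let $e_1=(1,0,0)^T$, $n(x)=e_1\otimes x/|x|$ and
\[
M_k:=\varepsilon_k\,\psi(|x|)\,n(x),\qquad
P_k:=\varepsilon_k\,(\psi-\eta a_k)(|x|)\,n(x).
\]
Then $\norm{M_k}_{H(\Div;\Omega)}=O(\varepsilon_k)$. The field $P_k$ is the gradient of
the function $-\varepsilon_ke_1\int_{|x|}^\infty(\psi-\eta a_k)\di r$, which is $C^1$
with compact support in $\Omega$. So $P_k\in H_0(\Curl;\Omega)$ and $\Curl P_k=0$.
On the shell $\pi\le|x|\le2\pi$ we have
$\norm{P_k}/\varepsilon_k=1-\eta a_k\in[\frac34,\frac54]$, and therefore
\[
\D_P\gamma(x,P_k)=\eta\,\varepsilon_k\,a_k(|x|)\,n(x).
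\]
Off the shell both sides vanish. Thus $\D W(x,0,P_k,0)=(0,M_k,0)$ in $\Omega$, and by
(W3) the unique minimizer is $(0,P_k)$.

\emph{The lower bound.} Let $h_k=\pi\varepsilon_k^2e_1$ and $A=\{4<|x|<6\}\subset\Omega_1$.
For $x\in A$ put $\theta_k=|x|/\varepsilon_k^2$ and $\beta=\pi x_1/(2|x|)$. Then $x$ and
$x+h_k$ lie in the shell, and
$|x+h_k|/\varepsilon_k^2=\theta_k+2\beta+O(\varepsilon_k^2)$ uniformly on $A$. Hence
\begin{align*}
\frac1{|h_k|}\int_A\norm{P_k(x+h_k)-P_k(x)}^2\di x
&\ge\frac1{|h_k|}\int_A\big(\norm{P_k(x+h_k)}-\norm{P_k(x)}\big)^2\di x\\
&=\frac{4\eta^2}\pi\int_A\cos^2(\theta_k+\beta)\,\sin^2\beta\di x+O(\varepsilon_k^2).
\end{align*}
By the Riemann--Lebesgue lemma in the radial variable, the last expression tends to
$\frac{2\eta^2}\pi\int_A\sin^2\beta\di x>0$.
\end{proof}

\end{document}
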